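\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\del}{\partial}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\M}{\mathcal{M}}

\title{Small Residues and Differential Embedding Problems over Large Fields}
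\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bachmayr, Harbater, Hartmann and Pop on split differential embedding problems over $k(x)$, where $k$ is a large field of characteristic zero. Their hypothesis that $k$ has infinite transcendence degree over $\Q$ turns out to be unnecessary. We construct the underlying torsor by ordinary Galois theory, and obtain the derivation by adding simple poles with small residues to a connection on it.
\end{abstract}

\maketitle

\section*{Introduction}

The Galois theory of a rational function field $k(x)$ is best understood when $k$ is \emph{large}, meaning that a smooth $k$-curve has either no rational points or infinitely many. For such $k$, Pop \cite{Pop96} solved all finite split embedding problems. The corresponding questions about linear differential equations replace finite groups by linear algebraic groups, and Galois extensions by Picard-Vessiot rings. We show that an elementary monodromy computation reduces these questions to the finite case. The outcome is the following (Theorem~\ref{main}):

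\begin{introthm}\label{A}
Let $k$ be a large field of characteristic zero. Then all split differential embedding problems over $(k(x),d/dx)$ have proper solutions. In particular, each linear algebraic group over $k$ occurs as a differential Galois group over $k(x)$.
\end{introthm}

For $k$ of infinite transcendence degree over $\Q$, this is the main theorem of Bachmayr, Harbater, Hartmann and Pop \cite[Theorem~4.4]{BHHP}. They also prove that a problem defined over $k_0(x)$ becomes solvable over every large $k\supseteq k_0$ whose transcendence degree over $k_0$ reaches a bound depending on the problem. By Theorem~\ref{A}, that bound can be taken to be zero. Thus the real algebraic numbers and the algebraic $p$-adic numbers are covered as well.

The proof in \cite{BHHP} rests on three earlier papers. These solve the inverse problem over $k_0((t))(x)$ by patching Picard-Vessiot rings \cite{BHH16}, develop patching for differential torsors \cite{BHHW}, and combine the two to solve embedding problems over $k_0((t))(x)$ \cite{BHH18}. The solution is then moved to $k(x)$ by an embedding theorem of Fehm \cite{Fehm}. Differential Galois groups can shrink under specialization, and this is why transcendental constants are needed. For algebraically closed $k$, Feng and Wibmer \cite{FW} removed that need by adding a general specialization theorem, which also underlies the recent work of Bell and Wibmer \cite{BW} on regular singular embedding problems. We know of no earlier proof of Theorem~\ref{A} for all large fields.

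None of the differential results just listed is used here. Instead, we construct the ring first and its derivation afterwards. The spectrum of a Picard-Vessiot ring is a torsor under its Galois group, and this torsor is \emph{regular}, that is, connected over $\bar k(x)$. Our main observation is that there is no further obstruction (Theorem~\ref{criterion}):

\begin{introthm}\label{B}
Let $k$ be any field of characteristic zero, $G\to H$ a surjection of linear algebraic groups over $k$, and $S/k(x)$ a Picard-Vessiot ring with group $H$. This embedding problem has a proper solution if and only if $\Spec S$ lifts to a regular $G$-torsor.
\end{introthm}

The idea is as follows. One may assume $k\subseteq\C$. Take any connection on the $G$-torsor that lifts the given one, and add $t$ times a term with simple poles whose residues $C_1,\dots,C_d$ form a basis of the Lie algebra of the kernel $N$. The monodromy matrices around these poles are $1+2\pi i\,tC_j+O(t^2)$. For small $t$ their logarithms are again a basis, and a simple condition on eigenvalues makes them generate a Zariski dense subgroup of the identity component $N^0$. A dimension count finishes the proof. Since $t$ can be a rational number, no differential equation has to be specialized. Largeness is needed only to make the torsor regular. That is a condition on the finite group $G/G^0$, and it follows from Pop's theorem.

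Several of the ingredients have a history. Monodromy was applied to the inverse problem over $\C(x)$ by C.~and M.~Tretkoff \cite{TT}, through the Riemann-Hilbert correspondence, which we do not need. The expansion of monodromy in terms of small residues goes back to Lappo-Danilevsky, and Ilyashenko and Khovanskii used it to study Galois groups of Fuchsian systems (see \cite[Section~3.3.13]{Kho}). Passing to a finite subgroup that meets all components, and then choosing a Galois-equivariant element of the Lie algebra, is the framework of Hartmann's solution of the inverse problem for algebraically closed constants \cite{Hartmann}. Torsors with a connection are the differential torsors of \cite{BHHW}.

Section~\ref{torsors} produces regular torsors over large fields. To keep the argument complete, it includes a proof of Pop's theorem in characteristic zero; this is the only place where patching occurs. Section~\ref{PV} contains three formal lemmas on Picard-Vessiot rings and connections, and Section~\ref{monodromy} contains the monodromy computation. Theorems~\ref{A} and~\ref{B} are proved in Section~\ref{embedding}, where we also recover the theorem of Feng and Wibmer on embedding problems.

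\section{Torsors over large fields}\label{torsors}

In this section we show that, over a large field, a regular torsor that has a lift has a regular one. Throughout the paper $k$ has characteristic zero and $F=k(x)$. We write $\Gamma_L$ for the absolute Galois group of a field $L$.

For a linear algebraic group $G$ over $k$, a \emph{$G$-torsor} means a right torsor $Y=\Spec R$ under $G_F$. We call it \emph{regular} if $Y_{\bar k(x)}$ is connected. Since $Y$ is smooth, $R\otimes_k\bar k$ is then a domain, so $Y_{K(x)}$ is integral for every field extension $K/k$. A point $y\in Y(\bar F)$ defines a cocycle $c\colon\Gamma_F\to G(\bar F)$ by $\gamma(y)=yc_\gamma$. The group $\Gamma_{\bar k(x)}$ acts trivially on the group $\pi_0(G)$ of geometric components, so it permutes the components of $Y_{\bar F}$ by left translation through $c$. Hence
\begin{equation}\label{regular}
Y\text{ is regular}\iff\text{the homomorphism }\Gamma_{\bar k(x)}\to\pi_0(G)\text{ induced by $c$ is onto.}
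\end{equation}
Given a surjection $G\to H$, a \emph{lift} of an $H$-torsor $X$ is a $G$-torsor $Y$ with an equivariant morphism $Y\to X$. To find one is to lift a cocycle of $X$ to a cocycle with values in $G(\bar F)$.

The next proposition is Pop's theorem on finite split embedding problems (\cite{Pop96}; see also \cite{HJ}), stated in terms of torsors. A reader content to quote it can go on to Corollary~\ref{regular lift}. The proof is a condensed form of the usual one, which patches Kummer covers by factoring matrices (compare \cite{HJ}, \cite{HH}). It uses largeness in the equivalent form that every finitely generated $k$-subalgebra of $k((t))$ admits a $k$-homomorphism to $k$ \cite[Proposition~2.4]{Pop14}.

\begin{prop}\label{pop}
Let $k$ be large, $E$ a finite group scheme over $F$, and $L/F$ a finite extension. Then there is an $E$-torsor over $F$ that is connected over $L\bar k$.
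\end{prop}

\begin{proof}
Let $m$ be the order of $E$, and embed $E$ in $\GL_{n,F}$. After enlarging $L$, we may assume that $E_L$ is constant and that $L$ contains a primitive $m$-th root of unity $\zeta$. Write each $\sigma\in E(L)$ as $\sum_{j=0}^{m-1}\zeta^j\pi_{\sigma,j}$, where the $\pi_{\sigma,j}\in L^{n\times n}$ are its eigenprojections.

The field $L$ embeds over $F$ into the completions of $F$ at infinitely many primes of $k[x]$. Indeed, let $f$ be the minimal polynomial of a non-zero primitive element that is integral over $k[x]$. For $0\neq q\in k[x]$ and large $s$, the polynomial $f(f(0)qx^s)/f(0)$ is non-constant and prime to $q$. So $f$ has roots modulo infinitely many primes, and Hensel's lemma applies to all but finitely many. Choose a different such prime $q_\sigma$ for each $\sigma\in E(L)$. Let $F_\sigma\supseteq L$ be the completion at $q_\sigma$, with valuation ring $O_\sigma$, and put
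\[
u_\sigma=(1-t/q_\sigma)^{1/m}\in 1+tF[[t]],\qquad
D_\sigma=\sum_j u_\sigma^j\,\pi_{\sigma,j}\in 1+tF_\sigma[[t]]^{n\times n}.
\]
There is a matrix $B=1+B_1t+B_2t^2+\cdots$, where the $B_i\in F^{n\times n}$ have no poles on $\mathbb P^1$ other than the $q_\sigma$, such that every $BD_\sigma^{-1}$ has entries in $O_\sigma[[t]]$. For once $B_1,\dots,B_{i-1}$ are known, this condition just prescribes the principal parts of $B_i$ at the $q_\sigma$.

Let $K=k((t))$. The field $Q_\sigma=\Frac O_\sigma[[t]]$ contains $L$ and $K$. As $u_\sigma^m$ has order one at the prime $q_\sigma-t$, the extension $Q_\sigma(u_\sigma)/Q_\sigma$ is cyclic of degree $m$. Its automorphism $\gamma_\sigma\colon u_\sigma\mapsto\zeta u_\sigma$ fixes $BD_\sigma^{-1}$ and sends $D_\sigma$ to $D_\sigma\sigma$. Thus
\begin{equation}\label{conj}
\gamma_\sigma(B)=B\sigma.
\end{equation}
Let $\phi$ be a polynomial function on $n\times n$ matrices, with coefficients in $k[x]$, that is invariant under right multiplication by $E$. Then $\phi(B)$ lies in $O_\sigma[[t]][q_\sigma^{-1},u_\sigma]$ and is fixed by $\gamma_\sigma$, so it lies in $O_\sigma[[t]][q_\sigma^{-1}]$. The coefficients of $\phi(B)\in F[[t]]$ therefore have poles of bounded order at the $q_\sigma$ and at $\infty$, and no other poles. They span a finite-dimensional $k$-space, whence $\phi(B)\in K(x)$. Since $\det^m$ is one of these $\phi$, the image of $B$ in $\GL_n/E$ is a $K(x)$-point. Let $\mathcal T$ be the fiber of $\GL_n\to\GL_n/E$ over it, an $E$-torsor over $K(x)$. By \eqref{conj}, $\mathcal T_{LK}$ is the spectrum of the field $LK(B)\subseteq L((t))$. Let $\ell=L\cap\bar k$. Then $\ell K=\ell((t))$ is algebraically closed in $L((t))$, being the kernel of $d/dx$. So $\mathcal T_{LK}$ is geometrically integral over $\ell K$.

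Finally, spread $\mathcal T$ out over $A[x,1/h]$, with $A\subseteq K$ a finitely generated $k$-algebra and $h\in A[x]$ monic. Its pullback to a smooth model of $L$ is a family of curves over the domain $A\otimes_k\ell$, with geometrically integral generic fiber. This property passes from the generic fiber to all fibers over a dense open set (the Bertini-Noether theorem, \cite[9.7.7]{EGA}). So after inverting an element of $A$ it holds for all fibers. Specializing $\mathcal T$ along a $k$-homomorphism $A\to k$ gives the required torsor.
\end{proof}

To pass to algebraic groups we use a lemma of Borel and Serre: a linear algebraic group over a field of characteristic zero has a finite subgroup, defined over that field, which meets every geometric component (\cite[Lemme~5.11 and footnote on p.~152]{BS}; see \cite{Brion} for a proof over arbitrary fields).

\begin{cor}\label{regular lift}
Let $k$ be large and let $1\to N\to G\to H\to1$ be an exact sequence of linear algebraic groups over $k$. If a regular $H$-torsor $X$ has a lift, then it has a regular lift.
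\end{cor}

\begin{proof}
Let $c$ be a cocycle of a lift. The Galois action $\gamma*\nu=c_\gamma\gamma(\nu)c_\gamma^{-1}$ on $N(\bar F)$ defines an $F$-form of $N$. Let $E$ be a finite $F$-subgroup of this form that meets every component. Choose a finite extension $L/F$ such that $E_L$ is constant and $c$ is trivial on $\Gamma_L$. Proposition~\ref{pop} gives a cocycle $e\colon\Gamma_F\to E(\bar F)$ for the action $*$, with $e(\Gamma_{L\bar k})=E(\bar F)$.

Now $c'_\gamma=e_\gamma c_\gamma$ is a cocycle in $G(\bar F)$ with the same image in $H(\bar F)$ as $c$. The image of $c'(\Gamma_{\bar k(x)})$ in $\pi_0(G)$ maps onto $\pi_0(H)$, since $X$ is regular. It also contains the image of $E(\bar F)$, which is the kernel of $\pi_0(G)\to\pi_0(H)$. By \eqref{regular}, $c'$ defines a regular lift.
\end{proof}

\section{Picard-Vessiot rings and connections}\label{PV}

Here $k$ is arbitrary of characteristic zero, and $F$ has the derivation $\del=d/dx$. A differential $F$-algebra $R$ is \emph{generated by a fundamental matrix} if $R=F[Z,\det(Z)^{-1}]$ for some $Z\in\GL_n(R)$ with $\del(Z)Z^{-1}\in F^{n\times n}$. It is a \emph{Picard-Vessiot ring} if in addition it is simple as a differential ring and has constants $k$. Its \emph{differential Galois group} is then the functor $B\mapsto\Aut^\del(R\otimes_kB/F\otimes_kB)$ on $k$-algebras. A \emph{connection} on a $G$-torsor $\Spec R$ is a derivation of $R$ that extends $\del$ and commutes with $G$. That is, the co-action $R\to R\otimes_kk[G]$ is a differential homomorphism when $k[G]$ consists of constants.

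We use three basic facts.
\begin{itemize}
\item[(i)] A simple differential $F$-algebra is a domain \cite[Lemma~1.17]{vdPS}.
\item[(ii)] The spectrum of a Picard-Vessiot ring is a torsor under its differential Galois group, and the derivation is a connection (Kolchin's theorem; see \cite{Dyc} for general $k$).
\item[(iii)] A differential domain over $\C(x)$ that is generated by a fundamental matrix, and whose fraction field has constants $\C$, is a Picard-Vessiot ring \cite[Proposition~1.22]{vdPS}.
\end{itemize}
The next two lemmas are also known (compare \cite[Proposition~2.3]{BHHP} and \cite[Proposition~1.12]{BHHW}); we recall the short proofs.

\begin{lem}\label{base change}
Let $R$ be a differential $F$-algebra, $K/k$ a field extension, and $R'=R\otimes_FK(x)$. Then $R$ is simple with constants $k$ if and only if $R'$ is simple with constants $K$. In particular, the torsor of a Picard-Vessiot ring is regular.
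\end{lem}

\begin{proof}
A proper non-zero differential ideal of $R$ generates one in $R'$, and $R\cap K(x)=F$. This gives the ``if'' part. Conversely, let $I$ be a non-zero differential ideal of $R\otimes_kK$. Choose $0\ne f=\sum_{i=1}^s r_i\otimes e_i\in I$ with $s$ minimal. The coefficients of $e_1$ in the elements of $I\cap\sum_iR\otimes e_i$ form a non-zero differential ideal of $R$, so we may assume $r_1=1$. Then $\del f=0$ by minimality, so $f\in K^\times$. Hence $R\otimes_kK$ is simple, and so is its localization $R'$. The denominators of a constant of $R'$ form a non-zero differential ideal of $R\otimes_kK$. So that constant lies in $R\otimes_kK$, and thus in $K$. For the last assertion take $K=\bar k$ and use (i).
\end{proof}

\begin{lem}\label{torsor PV}
Let $Y=\Spec R$ be a $G$-torsor with a connection. Then $R$ is generated by a fundamental matrix. If $R$ is simple with constants $k$, then the action identifies $G$ with the differential Galois group of $R$.
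\end{lem}

\begin{proof}
Embed $G$ in $\GL_n$. The induced $\GL_n$-torsor is trivial by Hilbert's Theorem~90, so $Y$ embeds equivariantly as a closed subscheme of $\GL_{n,F}$. Let $Z\in Y(R)\subseteq\GL_n(R)$ be the tautological point. Then $R=F[Z,\det(Z)^{-1}]$, and $G$ acts faithfully by $Z\mapsto Zg$. The matrix $\del(Z)Z^{-1}$ is invariant, so it has entries in $F$. If $\gamma\in\Aut^\del(R\otimes_kB/F\otimes_kB)$, then $Z$ and $\gamma(Z)$ are points of $Y$ that satisfy the same differential equation. So $Z^{-1}\gamma(Z)$ is a point of $G$ with constant entries. When $R$ has constants $k$, it lies in $G(B)$.
\end{proof}

Next we describe the connections on a lift. Let $1\to N\to G\to H\to1$ be exact, with $G\subseteq\GL_n$ and with Lie algebras $\n,\g,\h$. Let $X=\Spec S$ be an $H$-torsor with a connection, and let $Y=\Spec R$ be a lift, so that $S\subseteq R$. Choose a finite Galois extension $L/F$ and a point $y\in Y(L)$. The map $g\mapsto yg$ identifies $R\otimes_FL$ with $L[G]=L[T,\det(T)^{-1}]$, where $T$ is the matrix of coordinate functions on $G$. For $a\in\g_L$, let $\del_a$ be the derivation of $L[G]$ that extends the derivation of $L$ and satisfies $\del_a(T)=aT$.

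\begin{lem}\label{connections}
There are an element $a\in\g_L$ and an $L$-basis $b_1,\dots,b_d$ of $\n_L$ with the following property. For all $f_1,\dots,f_d\in F$, the derivation $\del_{a+\sum f_jb_j}$ restricts to a connection on $Y$ that extends the derivation of $S$.
\end{lem}

\begin{proof}
Two connections on $Y_L$ differ by a right invariant vector field, so the connections on $Y_L$ are exactly the $\del_a$. The same holds for $X_L$, trivialized by the image of $y$. Restriction of connections corresponds to the map $\g_L\to\h_L$, which is onto with kernel $\n_L$. So the extensions to $Y_L$ of the given connection form a non-empty affine space under $\n_L$.

The group $\Gal(L/F)$ acts on $R\otimes_FL$ through the second factor and permutes these extensions. Averaging an orbit gives an invariant extension $\del_a$. The induced action on the space $\n_L$ of differences is semilinear, so by Galois descent that space has a basis $b_1,\dots,b_d$ of invariant vectors. Then $\del_{a+\sum f_jb_j}$ is invariant, and hence preserves $R$.
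\end{proof}

\section{Monodromy for small residues}\label{monodromy}

This section is the analytic part of the proof. Let $N\subseteq\GL_n(\C)$ be an algebraic subgroup of dimension $d$ with Lie algebra $\n$, and let $D\subseteq\C$ be an open disc. We call a meromorphic function $C\colon D\to\n$ with finitely many poles \emph{admissible} if among its poles there are simple poles $p_1,\dots,p_d$ such that
\begin{itemize}
\item the residues $C_1,\dots,C_d$ at these poles form a basis of $\n$, and
\item the $\Q$-span $\Lambda$ of the eigenvalues of $C_1,\dots,C_d$ does not contain $1$.
\end{itemize}

\begin{prop}\label{dense}
Let $C$ be admissible and let $x_0\in D$ be a point that is not a pole. For every sufficiently small non-zero $t\in\Q$, the monodromy group in $D$ of the solution of
\[
W'=tCW,\qquad W(x_0)=1,
\]
is a Zariski dense subgroup of $N^0$.
\end{prop}

\begin{proof}
Since $C$ takes values in $\n$, all continuations of $W$ take values in $N^0$. So the monodromy group lies in $N^0$. Fix a loop that runs from $x_0$ to a point near $p_j$, circles $p_j$ once, and returns the same way. Continuation along it replaces $W$ by $WM_j$. The matrix $M_j$ is holomorphic in $t$, and the first step of Picard iteration gives
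\[
M_j=1+t\oint C\,dx+O(t^2)=1+2\pi i\,t\,C_j+O(t^2).
\]
For small $t\neq0$, the matrix $A_j=(2\pi it)^{-1}\log M_j$ therefore lies in $\n$, and it tends to $C_j$ as $t\to0$. Hence $A_1,\dots,A_d$ is a basis of $\n$ for small $t$. Moreover, for small $t$ no two eigenvalues of $tC_j$ differ by a non-zero integer. The equation then has a fundamental matrix $P(x)(x-p_j)^{tC_j}$ with $P$ holomorphic at $p_j$ \cite[Chapter~4, Theorem~4.1]{CL}. So $M_j$ is conjugate to $\exp(2\pi itC_j)$, and for small $t$ it follows that $A_j$ is conjugate to $C_j$.

Fix such a $t\in\Q$. Let $f$ be a polynomial in the matrix entries that vanishes on the monodromy group. As the eigenvalues of $A_j$ lie in $\Lambda$, there is a finite expansion
\[
f\bigl(\exp(2\pi i\,stA_j)\bigr)=\sum_{\mu\in\Lambda}q_\mu(s)\,e^{2\pi i\,st\mu},\qquad q_\mu\in\C[s].
\]
For $s\in\Z$ the left side is $f(M_j^s)=0$. The numbers $e^{2\pi it\mu}$ are distinct, because $\Lambda\cap\Q=0$. Since the sequences $(s^r\beta^s)_{s\in\Z}$, for $r\geq0$ and $\beta\in\C^\times$, are linearly independent, all $q_\mu$ vanish. So the Zariski closure of the monodromy group contains $\exp(\C A_j)$ for each $j$. Its Lie algebra is thus $\n$, and it equals $N^0$.
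\end{proof}

Admissibility can always be arranged using rational functions defined over $\Q$:

\begin{lem}\label{admissible}
Let $c_1,\dots,c_d\colon D\to\n$ be holomorphic functions whose values at some real point of $D$ form a basis of $\n$. Then $\sum r_jc_j$ is admissible for suitable $r_1,\dots,r_d\in\Q(x)$.
\end{lem}

\begin{proof}
Fix an odd integer $m>nd$ and let $\alpha=2^{1/m}\in\R$. Choose distinct $s_1,\dots,s_d\in\Q$ with the points $p_j=\alpha+s_j\in D$ so close to the given point that $c_1(p_1),\dots,c_d(p_d)$ is a basis. The eigenvalues of these matrices span a $\Q$-space $\Lambda_0$ of dimension at most $nd<[\Q(\alpha):\Q]$. So $\alpha^l\notin\Lambda_0$ for some $0\le l<m$. Put
\[
r_j=\frac{(x-s_j)^{m-1-l}}{(x-s_j)^m-2}.
\]
The only real pole of $r_j$ is $p_j$; it is simple, with residue $1/(m\alpha^l)$. Hence $C_j=c_j(p_j)/(m\alpha^l)$, and $\Lambda=\alpha^{-l}\Lambda_0$ does not contain $1$.
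\end{proof}

\begin{ex}
The group $N=\mathbb G_m$ shows why the condition on $\Lambda$ is needed. For rational $t$, the equation $w'=tw/x$ has finite monodromy. The lemma replaces $1/x$ by a translate of $x/(x^3-2)$, which still lies in $\Q(x)$ but has irrational residues.
\end{ex}

\section{Differential embedding problems}\label{embedding}

We now combine the previous sections. A \emph{differential embedding problem} over $F$ is given by an exact sequence $1\to N\to G\to H\to1$ of linear algebraic groups over $k$ and a Picard-Vessiot ring $S/F$ with group $H$. It is \emph{split} if $G\to H$ has a homomorphic section. A \emph{proper solution} is a Picard-Vessiot ring $R/F$ with group $G$ that contains $S$ as a differential subring, in such a way that restriction of automorphisms is the given map $G\to H$.

\begin{thm}\label{criterion}
Let $k$ be any field of characteristic zero. A differential embedding problem $(G\to H,S)$ over $k(x)$ has a proper solution if and only if $X=\Spec S$ has a regular lift. In fact, every regular lift $Y=\Spec R$ has a connection that makes $R$ a proper solution.
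\end{thm}

\begin{proof}
The spectrum of a proper solution is a regular lift, by (ii) and Lemma~\ref{base change}. Conversely, let $Y$ be a regular lift. By Lemma~\ref{torsor PV}, it is enough to find a connection on $Y$ that extends the derivation of $S$ and makes $R$ simple with constants $k$.

The groups, the torsors, the maps between them and the connection on $X$ involve only finitely many elements of $k$. So they come from data of the same kind over a finitely generated subfield $k_0$. The model of $Y$ is still regular. By Lemma~\ref{base change}, the model of $S$ is simple with constants $k_0$, and a connection as required over $k_0(x)$ yields one over $k(x)$. We may therefore assume that $k\subseteq\C$.

\smallskip
\emph{The connection.} Take $L,y,a,b_1,\dots,b_d$ as in Lemma~\ref{connections}. Embed $L$ over $F$ into the field of meromorphic functions on a small disc $D$ with real center. By avoiding finitely many points, we can arrange that $a$ and the $b_j$ are holomorphic on $D$, and that the values of the $b_j$ at the center form a basis of $\n_\C$. Let $U\colon D\to G(\C)$ be a holomorphic solution of $U'=aU$. Since $N$ is normal in $G$, the functions $c_j=U^{-1}b_jU$ take values in $\n_\C$, and their values at the center form a basis. Choose $r_j\in\Q(x)$ by Lemma~\ref{admissible}. Then choose $x_0$, $t\in\Q$ and $W$ by Proposition~\ref{dense}, applied to $C=\sum r_jc_j$. We give $Y$ the connection $\del_{\tilde a}$, where
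\[
\tilde a=a+t\sum_j r_jb_j.
\]

Let $\M$ be the field of meromorphic germs at $x_0$. We have $UW\in G(\M)$ and
\[
(UW)'=aUW+tUCW=\tilde a\,UW.
\]
Hence evaluation at the point $z=y\cdot UW\in Y(\M)$ is a differential homomorphism
\[
\varphi\colon R'=R\otimes_F\C(x)\longrightarrow\M.
\]

\smallskip
\emph{The map $\varphi$ is injective.} Let $V\subseteq Y_{\C(x)}$ be the integral closed subscheme defined by $\ker\varphi$. For $f\in\ker\varphi$, the equation $f(z)=0$ is a polynomial relation among the entries of $W$ and $W^{-1}$, with coefficients that are meromorphic on all of $D$. It persists under analytic continuation in $D$, so $f(zM)=0$ for every monodromy matrix $M$. Expand the function $g\mapsto f(zg)$, which belongs to $\M\otimes_\C\C[G]$, in a $\C$-basis of $\M$. Each coefficient vanishes on the monodromy group, and thus on $N^0$ by Proposition~\ref{dense}. Therefore $V_\M$ contains $zN^0_\M$, and the fiber of $V\to X_{\C(x)}$ through $z$ has dimension at least $d$.

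By Lemma~\ref{base change}, $S\otimes_F\C(x)$ is simple, so $\varphi$ is injective on it. In other words, $z$ lies over the generic point of $X_{\C(x)}$. Consequently
\[
\dim V\ \geq\ \dim H+d\ =\ \dim G\ =\ \dim Y.
\]
Since $Y$ is regular, $Y_{\C(x)}$ is integral. So $V=Y_{\C(x)}$ and $\ker\varphi=0$.

\smallskip
It follows that $R'$ is a domain whose fraction field embeds in $\M$, and so has constants $\C$. By Lemma~\ref{torsor PV} and (iii), $R'$ is simple with constants $\C$. By Lemma~\ref{base change}, $R$ is simple with constants $k$.
\end{proof}

Theorem~\ref{A} is now immediate. Part (b) below says that the constants in \cite[Theorems~3.3(a) and~4.4(a)]{BHHP} may be taken to be zero.

\begin{thm}\label{main}
Let $k$ be a large field of characteristic zero.
\begin{enumerate}
\item All split differential embedding problems over $(k(x),d/dx)$ have proper solutions. In particular, each linear algebraic group over $k$ occurs as a differential Galois group over $k(x)$.
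\item If $(G_0\to H_0,S_0)$ is a split differential embedding problem over $k_0(x)$ for a subfield $k_0\subseteq k$, then $((G_0)_k\to(H_0)_k,\ S_0\otimes_{k_0(x)}k(x))$ has a proper solution.
\end{enumerate}
\end{thm}

\begin{proof}
Let $(G\to H,S)$ be split. The torsor $X=\Spec S$ is regular by Lemma~\ref{base change}. Composing a cocycle of $X$ with the section $H\to G$ gives a lift. So $X$ has a regular lift by Corollary~\ref{regular lift}, and Theorem~\ref{criterion} gives a proper solution. The inverse problem is the case $H=1$. In (b), the induced data form a split differential embedding problem by Lemmas~\ref{base change} and~\ref{torsor PV}, so (a) applies.
\end{proof}

We close with two situations in which a hypothesis can be dropped. The second is the theorem of Feng and Wibmer \cite[Theorem~A]{FW}, with which they completed the proof of Matzat's conjecture.

\begin{cor}
Let $k$ be a field of characteristic zero. A differential embedding problem over $k(x)$ has a proper solution in each of the following cases:
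\begin{enumerate}
\item it is split and its kernel is connected;
\item $k$ is algebraically closed.
\end{enumerate}
\end{cor}

\begin{proof}
In case (a) we have $\pi_0(G)=\pi_0(H)$, so the lift given by the section is already regular by \eqref{regular}. In case (b), $k(x)$ has dimension at most one by Tsen's theorem. Over a perfect field of dimension at most one, a surjection of algebraic groups induces a surjection on $H^1$ (Springer; see \cite[III.2.4]{Serre}). So a lift exists, and since $k$ is large, Corollary~\ref{regular lift} gives a regular one. In both cases Theorem~\ref{criterion} applies.
\end{proof}

\end{document}
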